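# Peierls and spin-Peierls distortions in arbitrary benzenoid polymers

Claude

*Autonomous unpublished manuscript*

## Abstract

The nearest-neighbor Hückel model and Valence Bond (VB) theory are compared for periodic benzenoid polymers of any width and edge shape. Let $m+1$ be the number of dominant Kekulé phases. We prove that the band gap is open for $m=0$, and that otherwise a single pair of bands touches as $|k-k_F|^m$. A Peierls distortion occurs at every lattice stiffness if and only if $m=1$. In that case the optimal distortion of a stiff lattice approaches the pattern selected by resonance theory, and we find its amplitude up to a constant factor. For $m\ge2$, which includes polyaceacene, the two theories disagree. The correspondence does not extend to the exact Heisenberg model: for a family of couplings on polyperylene with $m=1$, that model is gapped and stable.

## I. Introduction

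A conjugated polymer can lower its $\pi$-electron energy by changing its bond lengths. Band theory describes this as a Peierls distortion, and the Heisenberg or VB model as a spin-Peierls distortion. The two descriptions start from opposite limits of electron correlation, so it is natural to ask when they agree.

Klein, Schmalz, Seitz and Hite [1] argued that they agree when VB theory is reduced to resonance theory, that is, to counting Kekulé structures. Garcia-Bach, Valentí and Klein [2] tested the correspondence with variational Heisenberg wave-functions on polyaceacene (PAA), poly(benz[m,n]anthracene) (PBA) and polyperylene (PPR). They found the same distortions for PBA and PPR. Their Hückel analysis of PAA was inconclusive.

The rigorous results on Peierls minimizers that we know of concern the single chain [3,4] and the graphene sheet [5]. For zigzag ribbons, it has long been recognized that the gap opens nonlinearly and that the instability is weakened [6]. Their flat bands and suppressed backscattering are analyzed in Ref. [7]. On the VB side, the link between determinants and Kekulé structures is classical [8], and it governs the zero modes of finite networks [9]. The real zeros of the polynomials that count matchings by flux are known from dimer theory [10,11]. The equivalence of a zero gap with degenerate phases follows readily from that theory. It does not decide whether the lattice distorts, or how.

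Here we answer both questions for every benzenoid strip that has a Kekulé structure, with arbitrary positive hoppings. The energy is minimized over all distortions, periodic or not. We also show, without a variational approximation, that the correspondence can fail for the Heisenberg model.

Section II describes the polymers. Section III sets up the Hückel model and bounds its energy. Section IV relates the Kekulé counts to the bands. Section V gives the distortion criterion and applies it to PAA, PBA and PPR, and Section VI concludes.

## II. The polymers and their Kekulé phases

A *benzenoid strip* $G$ is a connected subgraph of the honeycomb lattice that is invariant under a lattice translation, has finitely many sites per cell, and has only lattice hexagons as bounded faces. Open chains and pendant groups are allowed. The boundaries of the two unbounded faces are the upper and lower *rims*. A site on neither rim has three bonds.

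Each bond $e$ carries a periodic hopping $t_e>0$. It joins site $a(e)$ of sublattice $A$ in a cell $r$ to site $b(e)$ of sublattice $B$ in cell $r+w(e)$. Let $G_L$ be the ring of $L$ cells, drawn on a cylinder. We assume that $G_1$ has a Kekulé structure (a perfect matching), so a cell has $n$ sites of each sublattice.

The *flux* of a Kekulé structure $\mathcal K$ of $G_L$ is the integer
$$M=L^{-1}\sum_{e\in\mathcal K}w(e),$$
the signed number of double bonds crossing a transverse cut. A *phase* consists of the structures with a given flux. Two structures differ on disjoint alternating cycles. Switching a contractible cycle preserves $M$, and switching a cycle that winds around the cylinder changes it by $\pm1$.

Let $Z_L(M)$ be the sum of $\prod_{e\in\mathcal K}t_e$ over a phase. For $t_e=1$ this is its Kekulé count. Define
$$Q_L(y)=\sum_M Z_L(M)y^M,\qquad \Lambda_M=\lim_{L\to\infty}Z_L(M)^{1/L}. \tag{1}$$
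The limit exists by Lemma 3 below. A phase is *dominant* if $\Lambda_M$ is maximal, and $m+1$ denotes the number of dominant phases.

Let $\ell$ be the number of steps per cell in the walk along the lower rim. It is even. Put $\eta=(-1)^{\ell/2}=e^{ik_F}$, with $k_F=0$ or $\pi$.

**Lemma 1.** Let $\mathcal C$ be a cycle of $G_L$, with $\nu$ sites strictly on the side not containing the upper end of the cylinder. Then $(-1)^{|\mathcal C|/2-1}$ equals $(-1)^\nu$ if $\mathcal C$ is contractible, and $-\eta^L(-1)^\nu$ if it winds.

*Proof.* Count the lower end as a face of length $L\ell$. If the side in question contains $E$ bonds and $F$ faces, Euler's formula gives $\nu-E+F=1$. The face lengths add up to $2E+|\mathcal C|$. All are 6 except that of the lower end, which is included exactly when $\mathcal C$ winds. Halve this sum and reduce modulo 2. ∎

## III. Hückel model with arbitrary distortions

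The Bloch matrix between the two sublattices, and its determinant, are
$$K(z)_{ab}=\sum_{e:\ a(e)=a,\ b(e)=b}t_e z^{w(e)},\qquad P(z)=\det K(z).$$
The bands are $\pm s_i(k)$, where $s_1\le\dots\le s_n$ are the singular values of $K(e^{ik})$. Choose unit singular vectors with $K\phi_i=s_i\psi_i$.

A distortion replaces the hopping of bond $e$ in cell $r$ by $t_e(1+u_{e,r})$, with arbitrary real $u_{e,r}$. We write $\|\cdot\|$ for the Euclidean norm over the ring and $|\cdot|$ for that over one cell. The $A$–$B$ block of the ring becomes $K_L+V$. At half filling the electronic energy is
$$E_L(u)=-2\|K_L+V\|_1,$$
where $\|\cdot\|_1$ is the sum of the singular values.

Label the singular vectors of $K_L$ by $\alpha=(i,k)$, with $k\in2\pi\mathbb Z/L$. With $\hat u_e(p)=L^{-1/2}\sum_r u_{e,r}e^{-ipr}$,
$$V_{ik',jk}=L^{-1/2}\sum_e g^{ij}_e(k',k)\,\hat u_e(k'-k),\qquad
g^{ij}_e=t_e e^{ikw(e)}\,\overline{\psi_i(k')_{a(e)}}\;\phi_j(k)_{b(e)}. \tag{2}$$

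The bond forces $f_e$ are defined by $2\,\mathrm{Re}\sum_\alpha V_{\alpha\alpha}=\sum_{e,r}f_eu_{e,r}$. At a zero mode, any fixed choice of singular vectors may be used. We take $t$ to describe an equilibrium geometry, so the $\sigma$ frame balances these forces. For stiffness $\kappa>0$ the total change of energy is then
$$W_L(u)=E_L(u)-E_L(0)+\sum_{e,r}f_eu_{e,r}+\frac\kappa2\|u\|^2. \tag{3}$$

The following inequality bounds $W_L$ for distortions of any size. It uses the standard factorization bound for the trace norm.

**Lemma 2.** Let a square matrix $S$ be diagonal with entries $s_\alpha\ge0$, and let $V_{\alpha\beta}=0$ whenever $s_\alpha+s_\beta=0$. Omitting those terms,
$$\|S+V\|_1\le\|S\|_1+\mathrm{Re}\,\mathrm{tr}\,V+\chi,\qquad
\chi=\sum_{\alpha,\beta}\frac{|V_{\alpha\beta}|^2}{s_\alpha+s_\beta}. \tag{4}$$

*Proof.* Put $Y_{\alpha\beta}=V_{\alpha\beta}/(s_\alpha+s_\beta)$, or zero if the denominator vanishes. Then $V=YS+SY$, so
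$$S+V=(1+Y)S(1+Y)-YSY.$$
Split $S=S^{1/2}S^{1/2}$ in both products and use $\|XX'\|_1\le\frac12(\|X\|_2^2+\|X'\|_2^2)$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. This gives the bound
$$\mathrm{tr}\,S+2\,\mathrm{Re}\,\mathrm{tr}(YS)+\|YS^{1/2}\|_2^2+\|S^{1/2}Y\|_2^2,$$
which is the right side of (4). ∎

Applied to $K_L$ in its singular bases, the lemma gives
$$W_L(u)\ge\frac\kappa2\|u\|^2-2\chi. \tag{5}$$

## IV. Valence Bond counting

### A. The flux polynomial

The next lemma is the honeycomb counterpart of results in Refs. [10,11]. We give a short proof using superpositions of two matchings, as in Ref. [12].

**Lemma 3.** There are an integer $M_0$ and numbers $\zeta>0$ and $x_1\ge\dots\ge x_d>0$ such that
$$P(z)=\pm\zeta z^{M_0}\prod_{j=1}^d(1-\eta x_jz),\qquad
Q_L(y)=\zeta^Ly^{M_0}\prod_{j=1}^d(1+x_j^Ly). \tag{6}$$

*Proof.* Multiply each hopping of $G_L$ by $z^{w(e)}$. By Fourier transformation, the determinant of the $A$–$B$ block is $\prod_{\omega^L=1}P(\omega z)$.

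Its expansion is also a signed sum over Kekulé structures. Switching an alternating cycle $\mathcal C$ multiplies the sign by $(-1)^{|\mathcal C|/2-1}$. The sites on one side of $\mathcal C$ are matched among themselves, so $\nu$ is even. Lemma 1 therefore gives
$$\prod_{\omega^L=1}P(\omega z)=\pm Q_L(-\eta^Lz^L).$$
Factoring $Q_1$ now yields (6), with nonzero complex $x_j$.

For $y=|y|e^{i\theta}$, expand $|Q_L(y)|^2$ over ordered pairs of structures, with fluxes $M$ and $M'$. Exchanging the two structures along a cycle of their difference preserves their joint weight and $M+M'$. It reverses the contribution, $0$ or $\pm1$, of that cycle to $M-M'$. Summing over all exchanges gives a positive multiple of $(2\cos\theta)^J$, where $J$ is the number of winding cycles.

Hence $Q_L$ has no zero with $\mathrm{Re}\,y>0$, and $\mathrm{Re}\,x_j^L\ge0$ for every $L$. Every nonzero complex number off the positive axis has a power with negative real part. So $x_j>0$. ∎

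It follows that
$$\Lambda_{M_0+r}=\zeta x_1\cdots x_r,\qquad m=\#\{j:x_j=1\}. \tag{7}$$

### B. Cofactors at the Fermi point

**Lemma 4.** Suppose $m\ge1$.

1. For each bond $e$, the $(a(e),b(e))$ cofactor of $K(z)$ vanishes at $z=\eta$ to order at least $m-1$.
2. The kernel of $K(\eta)$ is one-dimensional.
3. If every bond of $G_1$ is double in some Kekulé structure, then $m=1$.

*Proof of 1.* Changing $t_e$ by $\tau$ changes $P$ to $P+\tau P_e$, where $P_e$ is $z^{w(e)}$ times the cofactor. Suppose $P_e$ has order $r\le m-2$ at $\eta$. For small real $\tau$, the new polynomial has $m-r$ zeros satisfying
$$(z-\eta)^{m-r}=c\tau\,(1+o(1)),$$
with $c$ real and nonzero. For one sign of $\tau$ some of them are not real. This contradicts Lemma 3.

*Proof of 2.* We work in $G_1$. If the rims share a site, they share a bond, because no site has more than three bonds. Every winding cycle contains this bond. Thus $d\le1$ and $m=1$, which proves both 2 and 3. From now on the rims are disjoint.

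Let $a\in A$ and $b\in B$ lie on opposite rims. Their cofactor is a signed sum over the Kekulé structures of $G_1-a-b$. A contractible alternating cycle encloses neither site, so it has even $\nu$. A winding one separates them, so it has odd $\nu$. By Lemma 1, switching a winding cycle multiplies a term by $\eta z^{\pm1}$. At $z=\eta$ all terms therefore have the same sign. *The cofactor is nonzero whenever $G_1-a-b$ has a Kekulé structure.*

To find such a pair, fix a Kekulé structure of $G_1$. Send two units of flow along each double bond from $A$ to $B$, and one unit along each single bond from $B$ to $A$. The flow is conserved at every site off the rims.

Suppose no directed path leads from the upper rim to the lower one. Consider the set of sites reachable from the upper rim. No flow leaves it, and some flow enters it because $G_1$ is connected. The upper rim must then absorb a positive net flow. If there were no directed path in the other direction either, the lower rim would also absorb a positive net flow. This is impossible, since the total is zero.

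Take a shortest directed path from one rim to the other. If it starts at a $B$ site, its first bond is single and leaves the rim. A rim site has at most one bond not lying along that rim, so the double bond at this site lies along the rim. Prepend it. Likewise, if the path ends at an $A$ site, append the double bond there.

We obtain a directed walk, and hence a directed path, from some $a\in A$ to some $b\in B$ on opposite rims. It alternates, and it begins and ends with double bonds. Switching it gives a Kekulé structure of $G_1-a-b$. Thus $K(\eta)$ has a nonzero cofactor and has rank $n-1$.

*Proof of 3.* In a connected bipartite graph in which every edge lies in a perfect matching, deleting any $a\in A$ and any $b\in B$ leaves a graph with a perfect matching (Theorem 4.1.1 of Ref. [13]). So all cofactors between opposite rims are nonzero at $\eta$.

These cofactors are a constant times $\psi_a\phi_b$, where $\psi$ and $\phi$ are the null vectors. Each rim contains sites of both sublattices. Hence $\psi$ and $\phi$ vanish at no rim site, and a rim bond has a nonzero cofactor. Part 1 gives $m=1$. ∎

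### C. Resonance theory and the bands

We measure resonance stabilization by the logarithm of the weighted Kekulé count per cell,
$$R=\lim_{L\to\infty}L^{-1}\ln Q_L(1)=\max_M\ln\Lambda_M .$$
A kink of $R$ as a function of the hoppings gives a gain linear in the distortion, which outweighs any elastic cost. This is the spin-Peierls instability of resonance theory.

**Theorem 1.** If $m=0$, the Hückel gap is open and $R$ is analytic near $t$. If $m\ge1$, then $R$ has a kink, $s_1(k)$ lies between positive multiples of $|k-k_F|^m$, and all other $s_i$ are bounded away from zero.

*Proof.* By (6) and (7), $P(e^{ik})$ can vanish only at $k_F$, where its order is $m$. The band statements follow from $|P|=\prod_i s_i$ and part 2 of Lemma 4.

For $m=0$, $e^R=\zeta\prod_{x_j>1}x_j$. This product runs over an isolated group of roots, so it is analytic in $t$. For $m\ge1$, replace $t_e$ by $t_ee^{\tau w(e)}$. This multiplies $\Lambda_M$ by $e^{\tau M}$, so the slope of $R$ jumps by $m$ at $\tau=0$. ∎

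For $m=1$, let $\Lambda_+$ and $\Lambda_-$ belong to the dominant phases of higher and lower flux. Both are analytic near $t$. Put
$$p_e^\pm=\frac{\partial\ln\Lambda_\pm}{\partial\ln t_e},\qquad D=p^+-p^-. \tag{8}$$
The $p^\pm_e$ are the Pauling bond orders, the limiting weighted fractions of structures in which $e$ is double. Indeed, $L^{-1}\ln Z_L(M)$ is convex in the $\ln t_e$, so its derivatives converge with it.

The ratio $x=\Lambda_+/\Lambda_-$ is the $x_j$ that equals 1 at $t$, and $D_e=\partial\ln x/\partial\ln t_e$. The rescaling in the last proof gives $\sum_ew(e)D_e=1$, so $D\ne0$. For a distortion $u$ repeated in every cell,
$$R(u)=R(0)+\tfrac12(p^++p^-)\cdot u+\tfrac12|D\cdot u|+O(|u|^2). \tag{9}$$
Resonance theory thus selects the pattern $\pm D$.

## V. Results and discussion

### A. The general criterion

Write $q=k-k_F$ and $q'=k'-k_F$. The letters $c$ and $C$ denote positive constants that depend only on $G$ and $t$ and may change from line to line. For $m=1$ define
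$$v=\lim_{q\to0}\frac{s_1}{|q|},\qquad \gamma=\frac{\pi}{2v|D|^2},\qquad \rho=e^{-\gamma\kappa}.$$
Split $u=u^\parallel+u^\perp$ by projecting onto $D$ in each cell.

**Theorem 2.**

(a) If $m\ne1$, there is a $\kappa_0$ such that, for all $L$ and all $u$,
$$W_L(u)\ge\tfrac12(\kappa-\kappa_0)\|u\|^2 .$$
For $\kappa>\kappa_0$, the undistorted lattice is therefore the unique global minimizer.

(b) If $m=1$, then for every $\kappa>0$ and all large $L$ we have $\min W_L\le-cL\rho^2$. For all large $\kappa$ and $L\ge L_0(\kappa)$, every global minimizer satisfies
$$c\rho^2\le-\frac{W_L(u)}L\le C\rho^2,\qquad
c\rho^2\le\frac{\|u\|^2}{L}\le C\rho^2,\qquad
\|u^\perp\|^2\le\frac C\kappa\|u\|^2. \tag{10}$$

*Proof of (a).* We bound $\chi$ in (5). Since $\sum|V_{\alpha\beta}|^2\le C\|u\|^2$, the terms with denominator bounded below contribute at most $C\|u\|^2$ in total. This settles $m=0$. For $m\ge1$, Theorem 1 leaves only the terms with $i=j=1$ and $q,q'$ in a fixed small neighborhood of zero.

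In that neighborhood $s_1^2$ is a simple eigenvalue of $KK^\dagger$ and of $K^\dagger K$. Up to phases, $\psi_1$ and $\phi_1$ are therefore analytic in $q$. Put $\Pi=s_2\cdots s_n$, which is bounded above and away from zero. The singular value expansion of $K^{-1}$ gives
$$|(\mathrm{adj}\,K)_{ba}|=\Pi\,|\psi_1(k)_a\,\phi_1(k)_b|+O(s_1). \tag{11}$$

Let $a,b$ be the ends of a bond. By part 1 of Lemma 4, the orders of vanishing of $\psi_1(k)_a$ and $\phi_1(k)_b$ at $k_F$ add up to at least $m-1$. For $m\ge2$ we have $2m-2\ge m$, and so
$$|g_e^{11}(k',k)|^2\le C\max(|q|,|q'|)^{2m-2}\le C\,[s_1(k')+s_1(k)]. \tag{12}$$
In particular, the hypothesis of Lemma 2 holds at a zero mode. By (2) and (12), each remaining term of $\chi$ is at most $CL^{-1}|\hat u(k'-k)|^2$. Summing over $k$ and $k'$ gives $\chi\le C\|u\|^2$, as required.

*Proof of (b): upper bound.* Take $u=\delta D/|D|^2$ in every cell, so that $\ln x=\delta+O(\delta^2)$. Put $h=\sinh(\frac12\ln x)$ and $\sigma=\sin(q/2)$. Then $|1-xe^{iq}|^2=4x(h^2+\sigma^2)$, and (6) gives, near $q=0$,
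$$s_1=\Gamma(q,\delta)\sqrt{h^2+\sigma^2},$$
with $\Gamma$ smooth and $\Gamma(0,0)=2v$.

The sum of the other singular values is smooth there. Away from $q=0$ the sum of all of them is smooth. The energy per cell, $-\pi^{-1}\int\sum_is_i\,dk$, is therefore a smooth function of $\delta$ plus
$$-\frac1\pi\int_{|q|<q_0}\Gamma\,\Big[\sqrt{h^2+\sigma^2}-|\sigma|\Big]dq
=-\frac v\pi\,\delta^2\ln\frac1{|\delta|}+O(\delta^2). \tag{13}$$
To obtain the right side, use $\Gamma=2v+O(|q|+|\delta|)$. The bracket is at most $h^2/(2|\sigma|)$, and its integral is $2h^2\ln(1/|h|)+O(h^2)$.

Averaging $W_L(u)$ and $W_L(-u)$ removes the linear terms. Since $v|D|^2/\pi=1/(2\gamma)$, for small $\delta>0$ we get
$$\limsup_{L\to\infty}\frac{\min W_L}{L}\le\frac{\delta^2}{|D|^2}\Big[\frac1{2\gamma}\ln\frac\delta\rho+C\Big].$$
Choosing $\delta$ to be a small fixed multiple of $\rho$ proves
$$\min W_L\le-c_1L\rho^2 \tag{14}$$
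for all large $L$, with $c_1>0$ independent of $\kappa$.

*Proof of (b): lower bound.* First we identify the matrix element at the Fermi point. Let $\psi,\phi$ be the real unit null vectors at $z=\eta$, and put $g_e=t_e\eta^{w(e)}\psi_{a(e)}\phi_{b(e)}$. Since $\mathrm{adj}\,K(\eta)=\pm\Pi\,\phi\psi^T$,
$$t_e\,\partial P(\eta)/\partial t_e=\pm\Pi g_e .$$
On the other hand, (6) gives $P(z)=F(z)(1-\eta xz)$ with $|F(\eta)|=\Pi v$. The same derivative is therefore $-F(\eta)D_e$. Hence
$$g_e=\pm vD_e, \tag{15}$$
with one sign for all bonds. Up to a phase independent of $e$, it follows that $g_e^{11}(k',k)=vD_e+O(|q|+|q'|)$.

For small $\lambda>0$, raise each singular value of $K_L$ to $s^\lambda=\max(s,\lambda)$, keeping the singular vectors. For $L\ge1/\lambda$ this changes $K_L$ by at most $CL\lambda^2$ in trace norm. Apply Lemma 2 to the new matrix, and call the resulting sum $\chi_\lambda$. Then
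$$W_L(u)\ge\tfrac\kappa2\|u\|^2-2\chi_\lambda-CL\lambda^2 .$$

The error $O(|q|+|q'|)$ in $g_e^{11}$ contributes at most $C\|u\|^2$ to $\chi_\lambda$, because $s_1(k)+s_1(k')\ge c(|q|+|q'|)$. For the main term, use $1/(s+s')\le\frac14(1/s+1/s')$ and Parseval's identity:
$$\chi_\lambda\le\frac{v^2|D|^2}{2}\,\|u^\parallel\|^2\;\frac1L\sum_k\frac1{s_1^\lambda(k)}+C\|u\|^2 .$$
As $L\to\infty$, the average over $k$ tends to $(\pi v)^{-1}\ln(1/\lambda)+O(1)$, since $s_1=v|q|+O(q^2)$. For all sufficiently large $L$, depending on $\lambda$, we obtain
$$W_L(u)\ge\Big(\frac\kappa2-C\Big)\|u^\perp\|^2+\Big(\frac1{2\gamma}\ln\frac\lambda\rho-C\Big)\|u^\parallel\|^2-CL\lambda^2. \tag{16}$$

Let $\kappa$ be large and let $u$ be a minimizer. One exists because $E_L$ grows at most linearly in $u$.

First take $\lambda$ to be a large fixed multiple of $\rho$, so that the coefficient of $\|u^\parallel\|^2$ in (16) is at least 1. Since $W_L(u)<0$, this gives
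$$W_L(u)\ge-CL\rho^2,\qquad \|u^\parallel\|^2\le CL\rho^2,\qquad \|u^\perp\|^2\le CL\rho^2/\kappa .$$

Next take $\lambda$ to be a small fixed multiple of $\rho$, so that the last term of (16) is at most $c_1L\rho^2/2$ in size. Comparison with (14) gives $\|u^\parallel\|^2\ge cL\rho^2$. Together these bounds prove (10). ∎

Equations (9) and (10) show that the two theories select the same pattern $D$. By part 3 of Lemma 4, their criteria for instability coincide on every strip without essentially single bonds. The examples below are collected in Table I.

**Table I.** Results for $t_e=1$. The amplitude of the distortion is of order $e^{-\gamma\kappa}$.

| Polymer | $Q_1(y)/y^{M_0}$ | $m$ | $k_F$ | $v$ | $\lvert D\rvert^2$ | $\gamma$ |
|---|---|---|---|---|---|---|
| polyacetylene | $1+y$ | 1 | $\pi$ | $1$ | 2 | $\pi/4$ |
| PAA | $(1+y)^3$ | 3 | $\pi$ | – | – | no distortion for large $\kappa$ |
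| PBA | $4(1+y)$ | 1 | $\pi$ | $4/15$ | 3 | $5\pi/8$ |
| PPR | $(1+y)(3+y)$ | 1 | $0$ | $1/2$ | 2 | $\pi/2$ |

### B. PAA

PAA is the zigzag ribbon with $N=3$ chains. For any $N$, the matrix $K$ is triangular with one diagonal entry per chain. With uniform hoppings, $Q_1=y^{M_0}(1+y)^N$, so $m=N$. The four phases of PAA are grouped into two parity classes in Ref. [2].

By Theorem 2(a), no ribbon with $N\ge2$ distorts above a finite stiffness. This covers every period, including the slow modulations that an analysis at fixed unit cell leaves out. For these ribbons, (12) is the suppression of backscattering noted in Ref. [7].

The VB prediction is different. There are $2^N$ Kekulé structures, one for each choice of alternation in the chains. With exchange integrals $J_e$, each has Heisenberg energy $-\frac34\sum_{e\in\mathcal K}J_e$. Alternating the $J_e$ lowers the least of these energies linearly. Both resonance theory and the Kekulé variational states of Ref. [2] thus distort at every stiffness. The correspondence fails for PAA, and for every zigzag ribbon with $N\ge2$.

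### C. PBA

Write the polyacene core as two chains $X_j$ and $Y_j$, with rungs $X_jY_j$ for even $j$. A three-site bridge joins $X_{-1}$ to $X_1$, another joins $Y_1$ to $Y_3$, and the pattern has period four. Let $X_0\in A$.

The upper chain and its bridge have one excess $A$ site, so exactly one of the two rungs of $G_1$ is double. Either choice leaves a hexagon and one rim, which is a winding six-cycle. Each choice therefore gives two structures in each of two adjacent phases. The mirror $j\to-j$ reverses the flux and preserves each choice, so the two pairs of phases coincide.

Thus $Q_1=4y^{M_0}(1+y)$ and $m=1$. The pattern $D$ alternates between $\pm\frac12$ along the twelve rim bonds and vanishes on the other six.

At $k=\pi$, the null vector on $B$ has the following entries:

- $1$ at $X_{-1}$ and $X_1$, and $-1$ in the middle of the upper bridge;
- $-2$ at $Y_0$, and $0$ at $Y_2$;
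- $2$ and $-2$ at the ends of the lower bridge next to $Y_1$ and $Y_3$.

Its squared norm is 15, and the null vector on $A$ is its glide image. Hence $|g_e|=2/15$ on the rims, and (15) gives $v=4/15$.

The glide and the mirror both exchange the two phases, so $D$ is odd under both. This confirms the totally antisymmetric distortion of Ref. [2], and determines its shape and size for a stiff lattice.

### D. PPR

Number the naphthalene cell in the usual way, so that the two peri bonds join sites 4 and 5 to sites 1 and 8 of the next cell. Assign the hoppings as follows:

- $\epsilon$ on the bonds 1–2, 3–4, 5–6 and 7–8;
- $\epsilon^2$ on the two peri bonds;
- $1$ on the other seven bonds.

These hoppings keep the full symmetry of PPR, and $\epsilon=1$ is the uniform polymer.

The flux is the number of double peri bonds. With none, the three structures of naphthalene weigh $\epsilon^2$, $\epsilon^2$ and $\epsilon^4$. With one, each of the two choices contributes $\epsilon^2(1+\epsilon^2)$. With both, the weight is $\epsilon^4$. Therefore
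$$Q_1(y)=\epsilon^2(1+y)(2+\epsilon^2+\epsilon^2y), \tag{17}$$
and $m=1$ for every $\epsilon>0$.

At $\epsilon=1$ the unit null vectors equal $\pm\frac12$ on the rim sites other than those of the central bond, and vanish on 4a and 8a. From (15) and $\sum_ew(e)D_e=1$, we find $v=\frac12$ and $D_e=\pm\frac12$, alternating along the eight rim bonds. This pattern is totally symmetric, as found in Ref. [2].

Now consider the full spin-$\frac12$ Heisenberg model
$$H(u)=\sum_{e,r}J_e(1+u_{e,r})\,\mathbf S_{a(e),r}\cdot\mathbf S_{b(e),r+w(e)},$$
with either $J_e=t_e^2$ or $J_e=t_e$. Define $W_L^{\rm Heis}$ by (3), using its exact ground-state energy and the forces $f_e=-J_e\langle\mathbf S_a\cdot\mathbf S_b\rangle$ at $u=0$.

**Theorem 3.** There are $\epsilon_0>0$ and $\kappa_0<\infty$ with the following property. For $0<\epsilon<\epsilon_0$ and $L\ge3$, $H(0)$ has a unique ground state with a gap bounded below uniformly in $L$, and
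$$W_L^{\rm Heis}(u)\ge\tfrac12(\kappa-\kappa_0)\|u\|^2\quad\text{for all }u .$$
For the same hoppings, the Hückel model and resonance theory distort at every stiffness.

*Proof.* The last assertion follows from (17) and Theorems 1 and 2.

At $\epsilon=0$ each cell separates into the dimers 2–3 and 6–7 and the tree on sites 1, 8, 8a, 4a, 4 and 5. This tree is the skeleton of tetramethyleneethane, a standard example of a disjoint diradical [14]. It has no Kekulé structure, but it has three sites on each sublattice. A connected bipartite Heisenberg antiferromagnet with equal sublattices has a unique ground state [15]. Each cell therefore has a unique ground state and a gap $\Delta_0>0$.

We use two established results.

- A sum of identical single-cell Hamiltonians with a unique ground state and gap $\Delta_0$ keeps a unique ground state, and a gap of at least $\Delta_0/2$, under nearest-cell perturbations of sufficiently small norm. The threshold is independent of $L$, and the perturbation need not be periodic [16].
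- For bounded nearest-cell interactions, a uniform gap above a unique ground state implies uniform exponential decay of truncated correlations [17].

Choose $\epsilon_0,\delta>0$ so that the first result applies whenever $\epsilon<\epsilon_0$ and all $|u_{e,r}|\le\delta$. For such $u$ and $0\le\tau\le1$, second-order perturbation theory gives
$$-\frac{d^2}{d\tau^2}E_L(\tau u)\le\frac4{\Delta_0}\,\mathrm{Var}_\tau\big(H(u)-H(0)\big)\le C\|u\|^2 .$$
The variance is taken in the ground state of $H(\tau u)$, and the last step uses the decay of correlations. Integrating twice proves the bound for these $u$.

For general $u$, set to zero all entries with $|u_{e,r}|>\delta$. This changes the ground-state energy and the force term by at most
$$C\sum_{|u_{e,r}|>\delta}|u_{e,r}|\le \frac C\delta\|u\|^2 .$$
Increasing $\kappa_0$ completes the proof. ∎

The failure arises because exchange can bind spins into a singlet across a fragment that has no Kekulé structure. Neither the Kekulé count nor the Hückel determinant registers this binding.

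## VI. Conclusions

The comparison made for three polymers in Ref. [2] extends to a complete classification of benzenoid strips in the Hückel model and in resonance theory:

1. With one dominant Kekulé phase, the band gap is open and a stiff lattice does not distort.
2. With exactly two, both theories predict a distortion at every stiffness. For a stiff lattice they select the same pattern, the difference $D$ of the Pauling bond orders. The Hückel amplitude is of order $\exp[-\pi\kappa/(2v|D|^2)]$.
3. With three or more, the gap vanishes and resonance theory predicts a distortion, but a stiff Hückel lattice is stable against all distortions.

Beyond resonance theory, Theorem 3 rules out a correspondence with the exact Heisenberg model that holds for all couplings. We have not determined the exact Heisenberg behavior of PAA, PBA or PPR at uniform couplings, nor numerical values of $\kappa_0$ and $\epsilon_0$. All results are for nearest-neighbor models with a static lattice.
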